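\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\DeclareMathOperator{\cone}{cone}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of a criterion for maximal monotonicity in
       non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Suppose that a convex function on the product of a Banach space and
  its dual lies above the duality product, and that its conjugate does
  too. Marques Alves and Svaiter showed that, under a condition on the
  domain of the function, the conjugate represents a maximal monotone
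  operator. Their proof rests on the Attouch--Brezis duality theorem
  and on a conjugation formula derived from it. We give a short proof
  which needs neither. It consists of one application of Baire's
  theorem and one separation of convex sets.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space with dual $X^*$, and
\[
  \pi(x,x^*):=\inner{x}{x^*},\qquad (x,x^*)\in X\times X^*,
\]
is the duality product. We identify an operator from $X$ to $X^*$ with
its graph $T\subset X\times X^*$. It is \emph{monotone} when
$\pi(p-q)\geq 0$ for all $p,q\in T$. A monotone $T$ is \emph{maximal
monotone} when it contains every point $p_0$ such that
$\pi(p-p_0)\geq0$ for all $p\in T$.

The \emph{Fitzpatrick family} $\F_T$ of a maximal monotone operator $T$
consists of the convex, lower semicontinuous functions on $X\times X^*$
which are $\geq\pi$ everywhere and equal to $\pi$ on $T$.
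Fitzpatrick~\cite{Fitz88} showed that this family is nonempty and that
each member determines $T$. For $h:X\times X^*\to\R\cup\{+\infty\}$ put
\[
  \J h(x,x^*):=h^*(x^*,x)
  =\sup_{(y,y^*)\in X\times X^*}\ \inner{y}{x^*}+\inner{x}{y^*}-h(y,y^*).
\]
Burachik and Svaiter~\cite{BuSv02} found that $\J$ maps $\F_T$ into
itself. Hence every $h\in\F_T$ satisfies
\begin{equation}\label{eq:hyp}
  h\geq\pi\quad\text{and}\quad \J h\geq\pi\qquad\text{on }X\times X^*.
\end{equation}
In reflexive spaces they also obtained the converse.

\begin{theorem}[{\cite[Theorem 3.1]{BuSv03}}]\label{th:bs}
  Let $X$ be reflexive and let $h$ be a proper, convex, lower
  semicontinuous function satisfying~\eqref{eq:hyp}. Then
  $T:=\{p\mid h(p)=\pi(p)\}$ is maximal monotone and $h,\J h\in\F_T$.
\end{theorem}

Marques Alves and Svaiter removed reflexivity in two ways.
In~\cite{MAS08} they required the inequality for $h^*$ on all of
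$X^*\times X^{**}$. In~\cite{MAS} they kept~\eqref{eq:hyp} and imposed
a condition on the set
\[
  P(h):=\{x\in X\mid h(x,x^*)<\infty\text{ for some }x^*\in X^*\}.
\]
The second result is our subject.

\begin{theorem}[{\cite[Theorem 3.1]{MAS}}]\label{th:mas}
  Let $h$ be a proper convex function on $X\times X^*$
  satisfying~\eqref{eq:hyp}, and suppose that
  $\bigcup_{\lambda>0}\lambda P(h)$ is a closed subspace of $X$. Then
  $T:=\{p\mid \J h(p)=\pi(p)\}$ is maximal monotone and $\J h\in\F_T$.
\end{theorem}

The proof in~\cite{MAS} first replaces $h$ by its closure. A weak-star
separation then selects a subspace of dimension at most two, and $h$ is
restricted to this subspace. The main technical step is a formula for
the conjugate of the restriction, which is proved in an appendix by
applying the Attouch--Brezis theorem~\cite{AB86} on a product of four
spaces. A second use of duality and a minimization on the subspace
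finish the argument.

Our proof starts from the observation that the inequality $h\geq\pi$
can do the work of the Attouch--Brezis theorem. Together with the
domain condition, it gives a lower bound $-M\|x\|$ by a few lines of
convexity (Lemma~\ref{lm:bound}). Applied to a quadratic perturbation
of $h$, this bound provides a \emph{continuous} concave minorant. An
affine function inserted between the minorant and $h$ then yields the
required point of $T$ at once. We use no closure of $h$, weak-star
topology, bidual, conjugation formula or compactness argument, and no
earlier theorem on monotone operators.

Several ingredients are borrowed. Working with two directions in $X$ is
an idea of~\cite{MAS}, and the translation of $h$ is due to
Mart\'inez-Legaz and Svaiter~\cite{MLS05}. Testing maximality with a
quadratic term goes back to Minty~\cite{Minty}; its convex-analytic
form appears in~\cite{BuSv03,SZ04} and is used in~\cite{MAS}.
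Lemma~\ref{lm:bound} is modelled on the category proofs of local
boundedness of monotone operators~\cite{Rock69,BF89}; see~\cite{Simons}
for related estimates. Voisei and Z\u{a}linescu~\cite{VZ10} gave
maximality criteria under interiority conditions of the same kind (we
have not had access to their full text, so the comparison above is
with~\cite{MAS}). Voisei also studied maximality through restrictions
to finite-dimensional affine sets~\cite{Voi11}, and used Fenchel
duality to shorten the proof of the sum theorem in reflexive
spaces~\cite{Voi19}. Our contribution is the proof, not the statement.

\section{Basic results and notation}

For $S\subset X$ we write $\cone S:=\bigcup_{\lambda>0}\lambda S$. The
Euclidean inner product and norm of $\R^2$ are written $s\cdot t$ and
$|s|$. A linear map $A:\R^2\to X$ has range $\mathrm{R}(A)$ and adjoint
$A^*:X^*\to\R^2$, so that $\inner{As}{x^*}=s\cdot A^*x^*$. A convex
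subset $C$ of a vector space $W$ is \emph{absorbing} if for each
$w\in W$ there is $t>0$ with $tw\in C$.

Recall that the sum of a closed subspace and a finite-dimensional
subspace of $X$ is closed. We also need the following textbook forms of
the Hahn--Banach and Baire theorems. Their proofs are recalled in
Appendix~\ref{ap:a}.

\begin{proposition}[Sandwich theorem]\label{pr:sand}
  Let $L$ be a linear map from a vector space $V$ to a normed space
  $E$. Let $\varphi:V\to\R\cup\{+\infty\}$ be proper and convex, and
  let $\psi:E\to\R$ be concave and continuous. If
  $\psi\circ L\leq\varphi$, then there is a continuous affine function
  $\alpha$ on $E$ with $\psi\leq\alpha$ and $\alpha\circ L\leq\varphi$.
\end{proposition}

\begin{proposition}\label{pr:baire}
  The closure of an absorbing convex subset of a Banach space is a
  neighbourhood of $0$.
\end{proposition}

Finally, for $p_0\in X\times X^*$ define, as in~\cite{MLS05},
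\[
  h_{p_0}(p):=h(p+p_0)-\pi(p+p_0)+\pi(p).
\]
This is a translate of $h$ plus an affine function, so it is proper and
convex whenever $h$ is. Expanding $\pi(p-q)$ in the definition of $\J$
gives
\[
  (\J h-\pi)(p)=\sup_{q\in X\times X^*}\ -(h-\pi)(q)-\pi(p-q).
\]
Thus translating $h-\pi$ translates $\J h-\pi$ by the same vector:
\begin{equation}\label{eq:transl}
  (h_{p_0}-\pi)(p)=(h-\pi)(p+p_0),\qquad
  (\J h_{p_0}-\pi)(p)=(\J h-\pi)(p+p_0).
\end{equation}

\section{Main results}

The domain condition enters through the following estimate.

\begin{lemma}\label{lm:bound}
  Let $f\geq\pi$ be a convex function on $X\times X^*$ such that
  $W:=\cone P(f)$ is a closed subspace of $X$. Then there is $M>0$ with
  \[
    f(x,x^*)\geq -M\|x\|,\qquad\forall (x,x^*)\in X\times X^*.
  \]
\end{lemma}

\begin{proof}
  Since $0\in W$, there is $v^*$ with $f(0,v^*)<\infty$. Fix
  $n>\max\{f(0,v^*),\|v^*\|\}$ and consider the convex set
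  \[
    C:=\{y\in X\mid f(y,y^*)\leq n\text{ for some }y^*
         \text{ with }\|y^*\|\leq n\}\subset W.
  \]
  If $f(y,y^*)<\infty$, then $ty\in C$ for small $t>0$, as the point
  $(1-t)(0,v^*)+t(y,y^*)$ shows. So $C$ is absorbing in $W$. By
  Proposition~\ref{pr:baire}, its closure contains
  $\{w\in W\mid\|w\|\leq r\}$ for some $r>0$.

  The estimate is clear if $x=0$ or $f(x,x^*)=\infty$. Otherwise
  $x\in W$, and we put $t:=r/\|x\|$. Choose $y_k\to-tx$ and $y_k^*$
  with $f(y_k,y_k^*)\leq n$ and $\|y_k^*\|\leq n$. By convexity and
  $f\geq\pi$,
  \[
    n+tf(x,x^*)\geq
    (1+t)\,f\Big(\frac{y_k+tx}{1+t},\frac{y_k^*+tx^*}{1+t}\Big)
    \geq\frac{\inner{y_k+tx}{y_k^*+tx^*}}{1+t}\longrightarrow 0.
  \]
  Hence $f(x,x^*)\geq-n/t=-(n/r)\|x\|$.
\end{proof}

We prove Theorem~\ref{th:mas} in a form which is invariant under
translations. The original statement is the case $c=0$.

\begin{theorem}\label{th:main}
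  Let $h$ be a proper convex function on $X\times X^*$ with $h\geq\pi$
  and $\J h\geq\pi$. Suppose that, for some $c\in X$, the set
  $Z:=\cone(P(h)-c)$ is a closed subspace of $X$. Then
  \[
    T:=\{p\in X\times X^*\mid \J h(p)=\pi(p)\}
  \]
  is maximal monotone and $\J h\in\F_T$.
\end{theorem}

\begin{proof}
  Being a supremum of continuous affine functions, $\J h$ is convex and
  lower semicontinuous. For $p,q\in T$,
  \[
    \tfrac14\pi(p-q)=\tfrac12\pi(p)+\tfrac12\pi(q)-\pi\big(\tfrac{p+q}2\big)
    \geq\tfrac12\J h(p)+\tfrac12\J h(q)-\J h\big(\tfrac{p+q}2\big)\geq0,
  \]
  so $T$ is monotone. Only maximality remains to be proved.

  Let $p_0=(x_0,x_0^*)$ satisfy $\pi(p-p_0)\geq0$ for all $p\in T$.
  By~\eqref{eq:transl} we may replace $h,T,c$ by
  $h_{p_0},\,T-p_0,\,c-x_0$ and assume that $p_0=(0,0)$. Thus
  $\pi\geq0$ on $T$, and we must show that $\J h(0,0)=0$. Since
  $0\leq\J h(0,0)=-\inf h$, it suffices to prove that $h\geq0$.

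  Fix $(a,a^*)$ with $h(a,a^*)<\infty$. Define $A:\R^2\to X$ by
  $As:=s_1a+s_2c$, and let
  \[
    f(z,x^*):=\inf_{s\in\R^2}\ h(z+As,x^*)+\tfrac14|s-A^*x^*|^2 .
  \]
  The expression under the infimum is convex in $(z,x^*,s)$. As
  $h\geq\pi$, it is at least
  \[
    \inner{z}{x^*}+s\cdot A^*x^*+\tfrac14|s-A^*x^*|^2
    =\inner{z}{x^*}+\tfrac14|s+A^*x^*|^2 .
  \]
  So $f$ is convex and $f\geq\pi$. Also
  $P(f)=P(h)+\mathrm{R}(A)=(P(h)-c)+\mathrm{R}(A)$, so
  $\cone P(f)=Z+\mathrm{R}(A)$ is a closed subspace.
  Lemma~\ref{lm:bound} gives $M>0$ such that
  \[
    -M\|x-As\|-\tfrac14|s-A^*x^*|^2\leq h(x,x^*),
    \qquad\forall (x,x^*,s)\in X\times X^*\times\R^2 .
  \]

  Apply Proposition~\ref{pr:sand} with $E=X\times\R^2$,
  $\varphi(x,x^*,s)=h(x,x^*)$ and
  \[
    L(x,x^*,s)=(x-As,\ s-A^*x^*),\qquad \psi(z,t)=-M\|z\|-\tfrac14|t|^2 .
  \]
  Write the resulting affine function as
  $\alpha(z,t)=\inner{z}{u^*}-\sigma\cdot t+\gamma$, with $u^*\in X^*$,
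  $\sigma\in\R^2$ and $\gamma\in\R$. The inequality $\psi\leq\alpha$ at
  $(0,2\sigma)$ says that $\gamma\geq|\sigma|^2$. Therefore
  $\alpha\circ L\leq\varphi$ gives
  \begin{equation}\label{eq:key}
    \inner{x}{u^*}+\inner{A\sigma}{x^*}-s\cdot(\sigma+A^*u^*)+|\sigma|^2
    \leq h(x,x^*),\qquad\forall (x,x^*,s).
  \end{equation}
  Since $s$ is arbitrary and $h$ is proper, $A^*u^*=-\sigma$.
  Now~\eqref{eq:key} reads
  \[
    \J h(A\sigma,u^*)\leq-|\sigma|^2=\inner{A\sigma}{u^*},
  \]
  and $\J h\geq\pi$ shows that $(A\sigma,u^*)\in T$. But $\pi\geq0$ on
  $T$, so $\sigma=0$. Then $A^*u^*=0$, and in particular
  $\inner{a}{u^*}=0$. Taking $(x,x^*)=(a,a^*)$ in~\eqref{eq:key}, we
  get $h(a,a^*)\geq0$, as required.
\end{proof}

The argument makes little use of completeness. A normed space is
\emph{barrelled} exactly when the conclusion of
Proposition~\ref{pr:baire} holds in it, and this property of $Z$ is
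enough.

\begin{corollary}\label{cr:bar}
  Theorem~\ref{th:main} remains true when $X$ is any real normed space
  and $Z$ is a barrelled subspace of $X$, closed or not.
\end{corollary}

\begin{proof}
  Completeness of $X$ and closedness of $Z$ served only to apply
  Proposition~\ref{pr:baire} in $W=Z+\mathrm{R}(A)$. So let $C$ be
  convex and absorbing in $W$, and take closures in $W$. As $Z$ is
  barrelled, $\overline C$ contains a neighbourhood of $0$ in $Z$, hence
  one in $\overline Z$. The space $W$ is the topological direct sum of
  $\overline Z$ and a finite-dimensional subspace $F$, and $C\cap F$ is
  a neighbourhood of $0$ in $F$. By convexity, $\overline C$ is a
  neighbourhood of $0$ in $W$.
\end{proof}

\appendix

\section{Proofs of Propositions~\ref{pr:sand} and~\ref{pr:baire}}
\label{ap:a}

\begin{proof}[Proof of Proposition~\ref{pr:sand}]
  The subsets
  \[
    U:=\{(e,\mu)\mid\mu<\psi(e)\},\qquad
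    K:=\{(Lv,\mu)\mid\mu\geq\varphi(v)\}
  \]
  of $E\times\R$ are nonempty, convex and disjoint, and $U$ is open. So
  there are $e^*\in E^*$ and $\beta,\rho\in\R$ such that
  $\inner{e}{e^*}+\beta\mu$ is $<\rho$ on $U$ and $\geq\rho$ on $K$. A
  vertical line through a point of $K$ meets $U$ at a lower point,
  which forces $\beta>0$. Take
  $\alpha(e):=(\rho-\inner{e}{e^*})/\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:baire}]
  Let $C$ be the given set. Then $B:=\overline C\cap(-\overline C)$ is
  closed, convex and symmetric, and the sets $kB$, $k=1,2,\dots$, cover
  the space. By Baire's theorem $B$ has an interior point $w$. Then
  $-w$ is an interior point too, and so is the midpoint $0$.
\end{proof}

\end{document}
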